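\documentclass[a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textwidth=408pt,textheight=658pt,heightrounded]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Rn}{\R^n}
\newcommand{\Sn}{\mathbb{S}^{n-1}}
\newcommand{\Ln}{\mathcal{L}^n}
\newcommand{\hn}{\mathcal{H}^{n-1}}
\newcommand{\ho}{\mathcal{H}^0}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\Mnn}{\mathbb{M}^{n\times n}_{\rm sym}}
\newcommand{\sm}{\setminus}
\newcommand{\mres}{\mathbin{\vrule height 1.6ex depth 0pt width
0.13ex\vrule height 0.13ex depth 0pt width 1.3ex}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
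\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Compactness in $GSBD^p$ up to piecewise rigid motions]
{A short proof of compactness in $GSBD^p$ up to piecewise rigid motions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Chambolle and Crismale by which
displacements with bounded Griffith energy are compact up to rigid motions on
the pieces of a fixed Caccioppoli partition. The partition and the limit
displacement are obtained together, as the limit of one Cauchy sequence in
measure, and the sharp perimeter bound is read off from difference quotients.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Variational models of brittle fracture in linear elasticity \cite{FM} lead to
functionals that control the energy
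\begin{equation}\label{eq:G}
G(u):=\int_\Omega |e(u)|^p\dd x+\hn(J_u)\,,\qquad p>1\,.
\end{equation}
Here $u\colon\Omega\to\Rn$ is the displacement of a body $\Omega\subset\Rn$,
$e(u)$ is its symmetrised gradient, and the jump set $J_u$ represents the crack.
A fragment that the crack separates from the rest of the body can be moved
rigidly at no cost. A sequence with bounded energy can therefore be expected to
converge only after the fragments have been identified and their motions
subtracted.

The earliest compactness theorems rule out this behaviour by assumption.
{\sc Bellettini, Coscia}, and {\sc Dal Maso} \cite{BCDM} treat uniformly bounded
displacements, and {\sc Dal Maso} \cite{DM}, who introduced the space $GSBD$,
requires a weak integral bound. The restriction was removed in the plane by
{\sc Friedrich} \cite{Fri18}, by means of a piecewise Korn inequality. In
arbitrary dimension, {\sc Chambolle} and {\sc Crismale} \cite{CC1} obtained
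convergence outside the set where the sequence diverges, a result later reproved
and extended by {\sc Almi} and {\sc Tasso} \cite{AT1}. For energies that control
the full gradient we refer to \cite{Fri19,FS}.

Nonhomogeneous materials call for a description of the sequence also where it
diverges. This is provided by the following theorem of {\sc Chambolle} and
{\sc Crismale} \cite[Theorem~1.1]{CC2}, on which the semicontinuity and
existence results of that paper are built. (The notation is recalled in
Section~\ref{sec:prel}. The Lipschitz regularity of $\Omega$ assumed in
\cite{CC2} will not be needed.)

\begin{theorem}\label{thm:main}
Suppose that $\Omega\subset\Rn$ is a bounded open set, that $1<p<\infty$, and
that $(u_h)_h\subset GSBD^p(\Omega)$ satisfies $\sup_h G(u_h)<+\infty$. After
passing to a subsequence, one can find a Caccioppoli partition $\PP=(P_j)_j$ of
$\Omega$, infinitesimal rigid motions $a_h^j$, and $u\in GSBD^p(\Omega)$ such
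that, with $a_h:=\sum_j a_h^j\chi_{P_j}$,
\begin{subequations}
\begin{gather}
|a_h^j(x)-a_h^i(x)|\to+\infty\quad\text{for a.e.\ }x\in\Omega
   \text{ and all }i\neq j\,,\label{eq:div}\\
u_h-a_h\to u\quad\text{a.e.\ in }\Omega\,,\label{eq:conv}\\
e(u_h)\rightharpoonup e(u)\quad\text{in }L^p(\Omega;\Mnn)\,,\label{eq:strain}\\
\hn\big(J_u\cup(\partial^*\PP\cap\Omega)\big)
   \leq\liminf_{h\to\infty}\hn(J_{u_h})\,.\label{eq:lsc}
\end{gather}
\end{subequations}
\end{theorem}

The original proof rests on the Korn inequality of \cite{CCS} for functions with
small jump set. The simplest proof we know of is a second one by the same
authors \cite{CC3}, which also covers $GBD$. It starts from a variant of the
Poincar\'e--Korn inequality of \cite{CCF}, valid outside an exceptional set.
Dyadic cubes are sorted into good and bad ones, and nested partitions are built
along chains of good cubes. Truncations of $u_h-a_h$ are then shown to converge,
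and a further argument shows that the limit is finite. In both papers the
surface estimate is proved line by line, along subsequences that depend on the
direction and on the line.

Our aim is to prove Theorem~\ref{thm:main} without these constructions. We work
throughout with the distance $\int_\Omega|v-w|\wedge1\dd x$ and with the
two-point strain
\begin{equation}\label{eq:Delta}
\Delta v(x,x'):=\Big|\big(v(x')-v(x)\big)\cdot\frac{x'-x}{|x'-x|}\Big|\,,
\qquad \Delta v(x,x):=0\,,
\end{equation}
which vanishes when $v$ is an infinitesimal rigid motion.

In the first step, a polarisation identity shows that $\Delta v\wedge 1$
controls the distance of \emph{any measurable} $v$ from the rigid motions on a
cube (Lemma~\ref{le:rigid}). There is no exceptional set, so all dyadic cubes
can be treated alike. At each scale we record the resulting approximation of
$(u_h)_h$ as one function with values in $\N\times\Rn$: the integer tells which
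sequence of rigid motions is followed, and the vector is the remainder. By the
triangle inequality these functions form a Cauchy sequence. The two components
of its limit are the partition and $u$.

In the second step we observe that $\Delta u_h(x,x')$ diverges when $x$ and $x'$
lie in different pieces. This bounds the difference quotients of the functions
$\chi_{P_j}$, and gives the sharp estimate for $\partial^*\PP$ in every open
set, with no further subsequence. At that point $u_h-a_h$ is a convergent
sequence with bounded energy, and the third step applies to it the closure
theorem of \cite{DM}, as in \cite{CC2,CC3}. Since the estimate for
$\partial^*\PP$ is local, the semicontinuity statement in that same theorem
accounts for the remaining set $J_u\sm\partial^*\PP$. Apart from this theorem,
we use only the basic slicing properties of $GSBD$ and textbook facts on sets of
finite perimeter.

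Several ingredients come from earlier work. Approximating by rigid motions on a
grid, and grouping sequences of rigid motions into equivalence classes, are
ideas of \cite{CC1,CC2,CC3}. Reading a rigid motion from the vertices of a well
chosen simplex is the method of \cite{CCF}, of which Lemma~\ref{le:rigid} keeps
only the linear algebra; a related weak Poincar\'e inequality appears in
\cite{AT2}. Translation estimates such as Lemma~\ref{le:diff} are standard (see
\cite{DM,AT1}, and \cite{ADKT} for nonlocal energies), and so is localisation on
disjoint open sets. Our contribution is the form of Lemma~\ref{le:rigid}, the
completeness argument, and the resulting route to \eqref{eq:lsc}.

Section~\ref{sec:prel} lists the results we quote and establishes two lemmas on
$\Delta v$. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}, which
ends with a remark on the $GBD$ case.

\section{Preliminaries}\label{sec:prel}

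The first three subsections contain known material, and the last one the two
estimates on which the proof is based.

\subsection{Basic notation}
We write $s\wedge t:=\min\{s,t\}$, and $C$ stands for constants that depend only
on $n$. On the space $L^0(\Omega;\R^m)$ of measurable functions, identified when
they agree a.e.,
\[
\rho(v,w):=\int_\Omega|v-w|\wedge1\dd x
\]
is a complete metric, which induces convergence in measure. The space $\RR$ of
\emph{infinitesimal rigid motions} consists of the maps $a(x)=Wx+b$ with $W$
skew-symmetric. It has finite dimension, and we fix a norm $\|\cdot\|$ on it.
Every $a\in\RR$ satisfies
\begin{equation}\label{eq:rigidline}
a(x+t\xi)\cdot\xi=a(x)\cdot\xi\qquad\text{for all }x,\xi\in\Rn,\ t\in\R\,.
\end{equation}
For $A\subset\Rn$ open and $z\in\Rn$, we denote by $A_z$ the set of points $x$
such that the segment $[x,x+z]$ lies in $A$. Given $\xi\in\Sn$ and $y$ in the
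hyperplane $\Pi^\xi:=\xi^\perp$, the slices of a set $B$ and of a vector field
$v$ are
\[
B^\xi_y:=\{s\in\R\colon y+s\xi\in B\}\,,\qquad
\widehat v^\xi_y(s):=v(y+s\xi)\cdot\xi\,.
\]

\subsection{$GBD$ functions}
To a function $f\in BV_{\rm loc}(U)$, with $U\subset\R$ open, associate the
measure $\mu(f):=|\D f|\mres(U\sm J_f)+(|[f]|\wedge1)\,\ho\mres J_f$, where
$[f]$ is the jump of $f$. Following \cite{DM}, a field $v\in L^0(\Omega;\Rn)$ is
in $GBD(\Omega)$ if there is a finite Borel measure $\lambda_v$ on $\Omega$ such
that, for every $\xi\in\Sn$, almost all slices $\widehat v^\xi_y$ are in
$BV_{\rm loc}(\Omega^\xi_y)$ and
\[
\int_{\Pi^\xi}\mu(\widehat v^\xi_y)(B^\xi_y)\dd\hn(y)\leq\lambda_v(B)
\qquad\text{for all Borel sets }B\subset\Omega\,.
\]
If these slices are in $SBV_{\rm loc}$, then $v\in GSBD(\Omega)$.

A field $v\in GBD(\Omega)$ has an approximate symmetric gradient $e(v)\in L^1$
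and a countably $\hn$-rectifiable approximate jump set $J_v$, with normal
$\nu_v$ and jump $[v]$. For every $\xi$ and a.e.\ $y\in\Pi^\xi$,
\begin{equation}\label{eq:slices}
(\widehat v^\xi_y)'(s)=e(v)(y+s\xi)\,\xi\cdot\xi\quad\text{for a.e.\ }s\,,
\qquad J_{\widehat v^\xi_y}\subset(J_v)^\xi_y\,,
\end{equation}
and the jumps of the slice are given by $\pm[v]\cdot\xi$
\cite[Theorems~6.2, 8.1, and~9.1]{DM}. By the area formula,
\begin{equation}\label{eq:area}
\int_{\Pi^\xi}\ho\big((J_v\cap B)^\xi_y\big)\dd\hn(y)
=\int_{J_v\cap B}|\nu_v\cdot\xi|\dd\hn
\end{equation}
for Borel sets $B\subset\Omega$. One sets
$GSBD^p(\Omega):=\{v\in GSBD(\Omega)\colon G(v)<+\infty\}$. We need the
following theorem only for sequences that are already known to converge.

\begin{theorem}[{\cite[Theorem~11.3]{DM}}]\label{thm:closure}
Let $A\subset\Rn$ be bounded and open, and let $v_h\in GSBD^p(A)$ converge a.e.\
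to $v\colon A\to\Rn$, with
$\sup_h\big(\|e(v_h)\|_{L^p(A)}+\hn(J_{v_h})\big)<+\infty$. Then
$v\in GSBD^p(A)$, $e(v_h)\rightharpoonup e(v)$ in $L^p(A;\Mnn)$, and
$\hn(J_v)\leq\liminf_h\hn(J_{v_h})$.
\end{theorem}

In place of convergence, \cite{DM} assumes that
$\sup_h\int_A\psi(|v_h|)\dd x<+\infty$ for some continuous, increasing,
unbounded $\psi\geq0$. This holds here: $g:=\sup_h|v_h|$ is finite a.e., so
$\psi(g)\in L^1(A)$ if $\psi$ grows slowly enough.

\subsection{Caccioppoli partitions}
Let $\partial^*E$ denote the essential boundary of $E$. If $E$ has finite
perimeter in $\Omega$, with normal $\nu_E$, its directional derivatives satisfy
$|\D_\xi\chi_E|=|\nu_E\cdot\xi|\,\hn\mres\partial^*E$ in $\Omega$. A finite or
countable measurable partition $\PP=(P_j)_j$ of $\Omega$ is a \emph{Caccioppoli
partition} if the perimeters of the $P_j$ in $\Omega$ have finite sum. We put
$\partial^*\PP:=\bigcup_j\partial^*P_j$. By \cite[Theorem~4.17]{AFP},
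$\hn$-almost every point of $\Omega$ either has density one for some $P_j$ or
belongs to two of the sets $\partial^*P_j$. In particular
\begin{equation}\label{eq:twice}
\hn(\partial^*\PP\cap A)\leq\frac12\sum_j\hn(\partial^*P_j\cap A)
\qquad\text{for }A\subset\Omega\text{ open}\,.
\end{equation}

We also recall that if $v\in GSBD^p(\Omega)$ and $a=\sum_ja^j\chi_{P_j}$ with
$a^j\in\RR$, then
\begin{equation}\label{eq:subtract}
v-a\in GSBD^p(\Omega)\,,\qquad e(v-a)=e(v)\,,\qquad
\hn\big(J_{v-a}\sm(J_v\cup\partial^*\PP)\big)=0\,.
\end{equation}
Indeed, by \cite[Theorem~3.103]{AFP} the measures
$\sum_j|\D\chi_{(P_j)^\xi_y}|$ integrate over $y$ to
$\sum_j|\D_\xi\chi_{P_j}|$. Almost every one of them is therefore a finite sum
of unit Dirac masses, away from which $\widehat a^\xi_y$ is locally constant by
\eqref{eq:rigidline}. Hence $v-a\in GSBD(\Omega)$, with
$\lambda_{v-a}=\lambda_v+\sum_j|\D\chi_{P_j}|$, and $e(v-a)=e(v)$ by
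\eqref{eq:slices}. The last assertion holds because $a$ is approximately
continuous at the points of density one of each $P_j$.

\subsection{Two lemmas on the two-point strain}
The first lemma bounds the quantity \eqref{eq:Delta} by the energy. The second
shows that it measures the distance from $\RR$.

\begin{lemma}\label{le:diff}
Let $v\in GSBD^p(\Omega)$, let $A\subset\Omega$ be open, $\xi\in\Sn$, and $t>0$.
Then
\[
\int_{A_{t\xi}}\Delta v(x,x+t\xi)\wedge1\dd x
\leq t\,\Big(\int_A|e(v)|\dd x+\int_{J_v\cap A}|\nu_v\cdot\xi|\dd\hn\Big)\,.
\]
\end{lemma}

\begin{proof}
Consider on $A^\xi_y$ the measure
$m_y:=|e(v)(y+s\xi)|\dd s+\ho\mres(J_v)^\xi_y$. By \eqref{eq:slices}, for a.e.\
$y$ and a.e.\ $s$ with $[s,s+t]\subset A^\xi_y$,
\[
|\widehat v^\xi_y(s+t)-\widehat v^\xi_y(s)|\wedge1\leq m_y([s,s+t])\,,
\]
since either the slice is absolutely continuous on $[s,s+t]$ or the right-hand
side is at least~$1$. The integral of the right-hand side over these $s$ is at
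most $t\,m_y(A^\xi_y)$. Now integrate over $y$ and use \eqref{eq:area}.
\end{proof}

\begin{lemma}\label{le:rigid}
Let $Q\subset\Rn$ be an open cube with sides parallel to the axes. For every
measurable $v\colon Q\to\Rn$ there is $a\in\RR$ such that
\begin{equation}\label{eq:rigid}
\int_Q|v-a|\wedge1\dd x\leq\frac{C}{\Ln(Q)}\int_Q\int_Q
\Delta v(x,x')\wedge1\dd x\dd x'\,.
\end{equation}
\end{lemma}

\begin{proof}
The statement is invariant under translations and dilations of the variable $x$,
so let $Q=(-2,2)^n$. Let $B_0,\dots,B_n\subset Q$ be the balls of radius
$\frac1{4n}$ centred at $0,e_1,\dots,e_n$, and let $B_{n+1}:=Q$. Given points
$x_i\in B_i$ for $0\leq i\leq n+1$, put
\[
z_i:=x_i-x_0\,,\qquad w_i:=v(x_i)-v(x_0)\,,\qquad
S:=\sum_{0\leq i<j\leq n+1}\Delta v(x_i,x_j)\,.
\]
The matrix with columns $z_1,\dots,z_n$ is within $\frac12$ of the identity in
operator norm, so it has an inverse of norm at most $2$. Define a matrix $L$ and
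a map $a\in\RR$, both independent of $x_{n+1}$, by
\[
Lz_i=w_i\quad(1\leq i\leq n)\,,\qquad
a(x):=v(x_0)+\tfrac12(L-L^\T)(x-x_0)\,.
\]
For $1\leq i\leq n$ and $1\leq j\leq n+1$ we have
\[
(w_j+L^\T z_j)\cdot z_i=w_j\cdot z_i+w_i\cdot z_j
=w_i\cdot z_i+w_j\cdot z_j-(w_i-w_j)\cdot(z_i-z_j)\,.
\]
Each of the last three terms is at most $\operatorname{diam}(Q)\,S$ in absolute
value, so $|w_j+L^\T z_j|\leq CS$. For $j\leq n$ this reads
$|(L+L^\T)z_j|\leq CS$, whence $|L+L^\T|\leq CS$. Taking $j=n+1$ we then find
\[
|v(x_{n+1})-a(x_{n+1})|
=\big|w_{n+1}+L^\T z_{n+1}-\tfrac12(L+L^\T)z_{n+1}\big|\leq CS\,.
\]
Since $s\mapsto s\wedge1$ is subadditive on $[0,+\infty)$, it follows that
\[
\int_Q|v-a|\wedge1\dd x\leq
C\sum_{0\leq i<j\leq n+1}\int_Q\Delta v(x_i,x_j)\wedge1\dd x_{n+1}\,.
\]
The mean of the right-hand side over
$(x_0,\dots,x_n)\in B_0\times\dots\times B_n$ is at most
$C\int_Q\int_Q\Delta v\wedge1$. Hence some choice of $x_0,\dots,x_n$ gives
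\eqref{eq:rigid}.
\end{proof}

\section{The compactness result}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By H\"older's inequality,
$M:=\sup_h\big(\int_\Omega|e(u_h)|\dd x+\hn(J_{u_h})\big)$ is finite.

\medskip
\noindent\textbf{Step 1: Proof of \eqref{eq:div} and \eqref{eq:conv}.}
For $k\in\N$ let $\QQ_k$ be the finite family of open dyadic cubes of side
$2^{-k}$ contained in $\Omega$. For $Q\in\QQ_k$, Lemma~\ref{le:rigid}, the
convexity of $Q$, and Lemma~\ref{le:diff} provide $a_h^Q\in\RR$ with
\begin{align*}
\int_Q|u_h-a_h^Q|\wedge1\dd x
&\leq C\,2^{kn}\int_{\{|z|<\sqrt n\,2^{-k}\}}\int_{Q_z}
   \Delta u_h(x,x+z)\wedge1\dd x\dd z\\
&\leq C\,2^{-k}\Big(\int_Q|e(u_h)|\dd x+\hn(J_{u_h}\cap Q)\Big)\,.
\end{align*}
Summing over the cubes, we see that $b_h^k:=\sum_{Q\in\QQ_k}a_h^Q\chi_Q$
satisfies, for every $h$,
\begin{equation}\label{eq:approx}
\rho(u_h,b_h^k)\leq\delta_k:=CM2^{-k}
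+\Ln\Big(\Omega\sm\bigcup_{Q\in\QQ_k}Q\Big)\,,
\qquad\text{and }\lim_{k\to\infty}\delta_k=0\,.
\end{equation}

Consider the countable family formed by the null sequence and by the sequences
$(a_h^Q)_h$ with $Q\in\bigcup_k\QQ_k$. After a diagonal extraction in $h$, the
difference $(c_h)_h$ of any two members either converges in $\RR$, or satisfies
$\|c_h\|\to+\infty$ and $c_h/\|c_h\|\to c$ for some $c\in\RR\sm\{0\}$. The first
alternative defines an equivalence relation. Choose one representative
$(a_h^j)_h$ in each class, with $j$ ranging in a set $I\subset\N$. In the second
alternative $c(x)\neq0$ for a.e.\ $x$, so $c(x)\cdot\xi\neq0$ for a.e.\
$(x,\xi)\in\Omega\times\Sn$, and $|c_h(x)\cdot\xi|\to+\infty$ for all such
pairs. Thus $\hn$-a.e.\ $\xi\in\Sn$ has the property that
\begin{equation}\label{eq:divxi}
|(a_h^j-a_h^i)(x)\cdot\xi|\to+\infty
\qquad\text{for a.e.\ }x\in\Omega\text{ and all }i\neq j\,.
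\end{equation}
In particular \eqref{eq:div} holds.

Let $X$ be the set of pairs $F=(\ell,w)\in L^0(\Omega;\R\times\Rn)$ such that
$\ell$ takes values in $I$. Since $I$ is closed in $\R$, the metric space
$(X,\rho)$ is complete. For $F\in X$ define
\[
T_hF(x):=a_h^{\ell(x)}(x)+w(x)\,.
\]
The maps $T_h$ are isometries in the limit:
\begin{equation}\label{eq:isometry}
\lim_{h\to\infty}\rho(T_hF,T_hF')=\rho(F,F')
\qquad\text{for all }F=(\ell,w),\ F'=(\ell',w')\in X\,.
\end{equation}
Indeed, on $\{\ell=\ell'\}$ we have $|T_hF-T_hF'|=|F-F'|$. On
$\{\ell\neq\ell'\}$ we have $|F-F'|\geq1$, and $|T_hF-T_hF'|\to+\infty$ a.e.\ by
\eqref{eq:div}. Dominated convergence gives \eqref{eq:isometry}.

Define $F_k\in X$ on each $Q\in\QQ_k$ by
$F_k:=\big(j,\lim_h(a_h^Q-a_h^j)\big)$, where $j$ is the index of the class of
$(a_h^Q)_h$. On the rest of $\Omega$ use the same formula with the null sequence
in place of $(a_h^Q)_h$. Then $b_h^k-T_hF_k\to0$ pointwise as $h\to\infty$, and
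\eqref{eq:approx} yields
\[
\limsup_{h\to\infty}\rho(u_h,T_hF_k)\leq\delta_k\,.
\]
By \eqref{eq:isometry} and the triangle inequality,
$\rho(F_k,F_m)\leq\delta_k+\delta_m$. Hence $(F_k)_k$ converges to some
$F=(\ell,u)\in X$. Using \eqref{eq:isometry} once more,
\[
\limsup_{h\to\infty}\rho(u_h,T_hF)\leq\delta_k+\rho(F_k,F)
\qquad\text{for every }k\,,
\]
so the left-hand side is zero. Set $P_j:=\{\ell=j\}$ for $j\in I$. Then
$T_hF=a_h+u$, and we have shown that $u_h-a_h\to u$ in measure. One last
extraction gives \eqref{eq:conv}.

\medskip
\noindent\textbf{Step 2: The perimeter of the partition.}
We claim that $\PP=(P_j)_{j\in I}$ is a Caccioppoli partition, and that
\begin{equation}\label{eq:perimeter}
\hn(\partial^*\PP\cap A)\leq\liminf_{h\to\infty}\hn(J_{u_h}\cap A)
\qquad\text{for every open }A\subset\Omega\,.
\end{equation}
Fix $A$, a direction $\xi$ satisfying \eqref{eq:divxi}, and $t>0$. Write
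$v_h:=u_h-a_h$. If $x\in P_i$ and $x+t\xi\in P_j$, then by \eqref{eq:rigidline}
\[
\big(u_h(x+t\xi)-u_h(x)\big)\cdot\xi
=\big(v_h(x+t\xi)-v_h(x)\big)\cdot\xi+(a_h^j-a_h^i)(x)\cdot\xi\,.
\]
In view of \eqref{eq:conv} and \eqref{eq:divxi}, this shows that
$\Delta u_h(x,x+t\xi)\to+\infty$ for a.e.\ $x$ in
\[
E_t:=\{x\in A_{t\xi}\colon\ell(x+t\xi)\neq\ell(x)\}\,.
\]
For $\varepsilon>0$, Fatou's lemma and Lemma~\ref{le:diff} applied to
$\varepsilon u_h$ therefore give
\[
\Ln(E_t)\leq t\,\big(\varepsilon M+\Lambda(\xi)\big)\,,\qquad\text{where }
\Lambda(\xi):=\liminf_{h\to\infty}\int_{J_{u_h}\cap A}|\nu_{u_h}\cdot\xi|\dd\hn
\leq M\,.
\]
Letting $\varepsilon\to0$ we obtain
\[
\sum_j\int_{A_{t\xi}}\frac{|\chi_{P_j}(x+t\xi)-\chi_{P_j}(x)|}{t}\dd x
=\frac{2\,\Ln(E_t)}{t}\leq2\Lambda(\xi)\,.
\]
As $t\to0$, the sets $A_{t\xi}$ eventually contain any compact subset of $A$,
and the difference quotients of $\chi_{P_j}$ converge to $\D_\xi\chi_{P_j}$ in
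the sense of distributions. By lower semicontinuity of the total variation and
Fatou's lemma for series, each $\D_\xi\chi_{P_j}$ is a measure in $A$ and
\begin{equation}\label{eq:directional}
\sum_j|\D_\xi\chi_{P_j}|(A)\leq2\Lambda(\xi)\,.
\end{equation}
Taking $A=\Omega$ and $n$ linearly independent directions that satisfy
\eqref{eq:divxi}, we conclude that $\PP$ is a Caccioppoli partition. The
left-hand side of \eqref{eq:directional} thus equals
$\sum_j\int_{\partial^*P_j\cap A}|\nu_{P_j}\cdot\xi|\dd\hn$. Now integrate
\eqref{eq:directional} over $\xi\in\Sn$. Since
$\int_{\Sn}|\nu\cdot\xi|\dd\hn(\xi)$ is the same positive number for all unit
vectors $\nu$, Fatou's lemma gives
\[
\sum_j\hn(\partial^*P_j\cap A)\leq2\liminf_{h\to\infty}\hn(J_{u_h}\cap A)\,.
\]
Together with \eqref{eq:twice}, this proves \eqref{eq:perimeter}.

\medskip
\noindent\textbf{Step 3: Proof of \eqref{eq:strain} and \eqref{eq:lsc}.}
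Let $\Gamma:=\partial^*\PP\cap\Omega$. By \eqref{eq:subtract}, the functions
$v_h=u_h-a_h$ belong to $GSBD^p(\Omega)$, with $e(v_h)=e(u_h)$ and
$J_{v_h}\subset J_{u_h}\cup\Gamma$ up to an $\hn$-null set. Their energies are
thus bounded, and they converge to $u$ a.e. Theorem~\ref{thm:closure} gives
$u\in GSBD^p(\Omega)$ and \eqref{eq:strain}.

Let $K\subset\Gamma$ and $K'\subset J_u\sm\Gamma$ be compact, and choose
disjoint open sets $A,A'\subset\Omega$ with $K\subset A$ and $K'\subset A'$. We
use \eqref{eq:perimeter} in $A$ and Theorem~\ref{thm:closure} in $A'$, noting
that $\Gamma\cap A'\subset\Gamma\sm K$:
\begin{align*}
\hn(K)&\leq\liminf_{h\to\infty}\hn(J_{u_h}\cap A)\,,\\
\hn(K')&\leq\liminf_{h\to\infty}\hn(J_{v_h}\cap A')
\leq\liminf_{h\to\infty}\hn(J_{u_h}\cap A')+\hn(\Gamma\sm K)\,.
\end{align*}
Since $A$ and $A'$ are disjoint, the sum of these inequalities gives
\[
\hn(K)+\hn(K')\leq\liminf_{h\to\infty}\hn(J_{u_h})+\hn(\Gamma\sm K)\,.
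\]
The Borel sets $\Gamma$ and $J_u\sm\Gamma$ have finite $\hn$ measure, so $K$ and
$K'$ can be chosen to fill them up to arbitrarily small measure. This proves
\eqref{eq:lsc}.
\end{proof}

\begin{remark}
The argument also yields the $GBD$ version in \cite[Theorem~1.1]{CC3}, where one
assumes only $u_h\in GBD(\Omega)$ and
$M:=\sup_h\lambda_{u_h}(\Omega)<+\infty$. For $v\in GBD(\Omega)$ and
$\sigma\geq1$ let $J_v^\sigma:=\{x\in J_v\colon|[v](x)|\geq\sigma\}$. In the
proof of Lemma~\ref{le:diff} take $m_y=\mu(\widehat v^\xi_y)$ for $v$, and
$m_y=\varepsilon\sigma\mu(\widehat v^\xi_y)+\ho\mres(J_v^\sigma)^\xi_y$ for
$\varepsilon v$. This gives
\begin{align*}
\int_{A_{t\xi}}\Delta v(x,x+t\xi)\wedge1\dd x&\leq t\,\lambda_v(A)\,,\\
\int_{A_{t\xi}}\big(\varepsilon\Delta v(x,x+t\xi)\big)\wedge1\dd x
&\leq t\,\Big(\varepsilon\sigma\lambda_v(A)
+\int_{J_v^\sigma\cap A}|\nu_v\cdot\xi|\dd\hn\Big)\,.
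\end{align*}
With the first inequality, Steps~1 and~2 give \eqref{eq:div}, \eqref{eq:conv},
and \eqref{eq:directional} with $M$ in place of $\Lambda(\xi)$, so that $\PP$ is
a Caccioppoli partition. With the second, Step~2 gives
$\hn(\partial^*\PP\cap\Omega)\leq\liminf_h\hn(J^\sigma_{u_h})$ for every
$\sigma\geq1$. Finally, $u$ is the a.e.\ limit of $GBD$ functions whose measures
$\lambda_{u_h}+\sum_j|\D\chi_{P_j}|$ have bounded mass, and such a limit belongs
to $GBD(\Omega)$ by \cite[Corollary~11.2]{DM}.
\end{remark}

\end{document}
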